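# Exact minimax adaptation over all Besov balls in the density and bounded regression models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chesneau and Lecué showed that an aggregate of thresholded wavelet estimators attains the minimax $L^2$ risk, up to an unspecified constant factor, over Besov balls $B^s_{p,q}$ with $s>1/p$. In the same two models we replace this factor by $1+o(1)$, with a polynomially small remainder, for all $s>0$ and $1\le p,q\le\infty$. For $s>1/p-1/2$ we also determine the asymptotic minimax constant and attain it with an explicit exponentially weighted aggregate of term-by-term wavelet estimators. For densities, the constant can be strictly larger than in Gaussian white noise.

## 1. Setting and previous results

### 1.1 Setting

Fix a periodized orthonormal wavelet basis of $L^2[0,1]$, generated by compactly supported $C^2$ functions $\phi,\psi$, with coarsest level $\tau\ge0$. Write $\psi_{\tau-1,k}=\phi_{\tau,k}$ and $\theta_{jk}=\int f\psi_{jk}$. For $s>0$ and $1\le p,q\le\infty$ put
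$$
w_j(f)=2^{j(s+1/2-1/p)}\|(\theta_{jk})_k\|_{\ell_p},\qquad \|f\|_*=\|(w_j(f))_{j\ge\tau-1}\|_{\ell_q}.
$$
This is the Besov norm of [3]. Everything below also holds for the seminorm that omits the level $\tau-1$.

We observe $n$ i.i.d. variables in one of two models.

* **Density.** $X$ has density $f$ on $[0,1]$. Put $V(t)=t$.
* **Regression.** $X$ is uniform on $[0,1]$, $Y\in[0,1]$ and $\mathbb E(Y\mid X)=f(X)$. The conditional law of $Y$ is otherwise arbitrary. Put $V(t)=t(1-t)$.

A *ball* is a set
$$
\mathcal F=\{f:\ \|f\|_*\le L,\ 0\le f\le B\}.
$$
In regression, $B=1$ and $L>0$. For densities we add the constraint $\int f=1$ and assume $B>1$ and $L>\|1\|_*$. These are nondegeneracy conditions, since every density has $\|f\|_\infty\ge1$ and $\|f\|_*\ge\|1\|_*$. In both models $\mathcal F$ contains a constant $f_\circ\in(0,B)$ with $\|f_\circ\|_*<L$.

Let $\mathcal R(T,\mathcal F)$ be the supremum of $\mathbb E\|T-f\|_2^2$ over all laws with $f\in\mathcal F$. The minimax risk is $R_n(\mathcal F)=\inf_T\mathcal R(T,\mathcal F)$. Constants $c,C,n_0$ may depend on the ball and the basis. Put $h_n=n^{-1/(2s+1)}$.

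**Reduction to binary responses.** In regression we first replace each $Y$ by a Bernoulli($Y$) draw. This preserves $f$ and produces a law in the model, so the minimax risk equals that of binary regression. Auxiliary randomization can always be averaged out, by Jensen's inequality. From now on, in both models, one observation has a law $P_f$ that is affine in $f$, and $\mathrm{TV}(P_f,P_g)\le\|f-g\|_1$.

### 1.2 Previous results

*Rates.* Theorems 3 and 4 of Chesneau and Lecué [3] give an adaptive estimator with risk at most $Cn^{-2s/(2s+1)}$, for $s>1/p$ and known $B$. For bounded densities this rate is now known for $s>1/p-1/2$; see Birgé [1] and Sart [14]. For $s\le1/p-1/2$ and $q=\infty$, Goldenshluger and Lepski [7] obtained the rate $n^{-sp}$ up to logarithms; see also Lepski and Willer [10]. Høgsgaard, Rebeschini and Wegel [9] recently proved that exponential weights at a large constant temperature have an optimal remainder term. None of these results gives the leading constant of the risk on a Besov ball.

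*Exact constants for densities.* Adaptation to the exact $L^2$ constant is known for Sobolev-type ellipsoids, where linear estimators are asymptotically optimal. See Golubev [8], Rigollet and Tsybakov [12] (by aggregation) and Efromovich [6].

*Exact constants on Besov balls.* These are known for homoscedastic Gaussian noise. Donoho and Johnstone [5] developed the minimax Bayes theory. Zhang [15, Theorem 3.4] proved exact adaptation in white noise for $s>1/p-1/2$. His Theorem 4.1 treats uniform random design with Gaussian errors of known variance, for the Haar basis and $s^2/(s+1/2)>1/p-1/2$.

Asymptotic equivalence [11] does not transfer Zhang's theorem to our problem. It fails at low smoothness [2], and it replaces $f$ by $\sqrt f$, which changes both the ball and the loss. To my knowledge, neither exact adaptation nor the minimax constant was known for general Besov balls in the two models above.

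## 2. New results

**Theorem 1 (exact adaptation on every ball).** *In each model there is an estimator $\check f_n$, independent of $(s,p,q,L,B)$, such that for every ball $\mathcal F$ and $n\ge n_0$,*
$$
\mathcal R(\check f_n,\mathcal F)\le\Big(1+C\,n^{-1/(6s+3)}\log^{4/3}n\Big)R_n(\mathcal F).
$$

The estimator $\check f_n$ selects among near-minimax estimators and is not explicit. We next define the minimax constant and an explicit estimator.

**The constant.** Let $X$ be uniform on $[0,1]$, and let $U$ be a real random variable that may depend on $X$. Let $\xi\sim N(0,1)$ be independent of $(X,U)$. For $g\in\mathcal F$ put
$$
b(U,g)=\inf_{d\ \mathrm{Borel}}\mathbb E\Big[d\big(X,\,U+\sqrt{V(g(X))}\,\xi\big)-U\Big]^2\le B .
$$
A *profile* consists of $g\in\mathcal F$ and such variables $(U_i)_{i\in\mathbb Z}$, all but finitely many equal to zero. For $h>0$, it is *$h$-feasible* if
$$
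\Big\|\Big(\|g\|_*,\ \big((h2^i)^{s+1/2}\|U_i\|_p\big)_{i\in\mathbb Z}\Big)\Big\|_{\ell_q}\le L. \tag{1}
$$
Its *value* is $\sum_i h2^i\,b(U_i,g)$. Let $\Gamma(h)$ be the supremum of the values of $h$-feasible profiles. Shifting the index $i$ shows that $\Gamma(2h)=\Gamma(h)$.

Here $g$ represents the low-frequency part of $f$, which sets the local noise level. The $U_i$ represent the coefficients near the critical resolution.

**The explicit estimator.** As in [3], put $l=\lceil n/\log n\rceil$ and $m=n-l$. Let $J$ be the largest integer with $J2^J\le m$.

Let $\mathcal G$ be the set of compactly supported continuous functions on $[0,1]\times\mathbb R$ that are bilinear on the cells of some dyadic grid and have rational nodal values. A *shape* is a tuple $S=(K,\kappa,\mu,\gamma_{-K},\dots,\gamma_K)$, with integers $K\ge0$, $\kappa\ge1$ and $\gamma_i\in\mathcal G$. In regression, $\mu:[0,1]\to[0,1]$ is continuous, periodic and piecewise linear, with rational knots and values. For densities, $\mu=0$ and we set $Y\equiv1$. There are countably many shapes; fix an enumeration.

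With $x_{jk}=k2^{-j}$, put
$$
y_{jk}=m^{-1/2}\sum_{\nu=1}^m\big(Y_\nu-\mu(x_{jk})\big)\psi_{jk}(X_\nu),
$$
omitting $\mu$ at level $\tau-1$. Then $\mathbb Ey_{jk}=\sqrt m\,\theta_{jk}$. For $0\le u\le J$ define $\hat f_{u,S}=\sum_{j\le J}\sum_k\hat\theta_{jk}\psi_{jk}$, where $\sqrt m\,\hat\theta_{\tau-1,k}=y_{\tau-1,k}$ and, for $j\ge\tau$,
$$
\sqrt m\,\hat\theta_{jk}=
\begin{cases}
y_{jk},&j<u-K,\\
y_{jk}+\gamma_{j-u}(x_{jk},y_{jk}),&|j-u|\le K,\\
\operatorname{sign}(y_{jk})\big(|y_{jk}|-\kappa\sqrt{j-u}\big)_+,&j>u+K.
\end{cases}
$$
The thresholds are those of Delyon and Juditsky [4]. Take all $u$ and the first $\lceil\log n\rceil$ shapes. Clip these $O(\log^2n)$ estimators to $[0,\log n]$, and call them $g_1,\dots,g_M$.

Let $A_l(g)$ be the average of $Q(g)$ over the last $l$ observations, where $Q(g)=\int g^2-2g(X)$ for densities and $Q(g)=(Y-g(X))^2$ in regression. Using the weights of [3], set
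$$
\hat f_n=\frac{\sum_a e^{-lA_l(g_a)}g_a}{\sum_a e^{-lA_l(g_a)}}. \tag{2}
$$

**Theorem 2.** *In both models, the following hold for every ball $\mathcal F$.*

*(a) If $s>1/p-1/2$, then $\Gamma$ is positive, finite and continuous, and*
$$
\mathcal R(\hat f_n,\mathcal F)\sim R_n(\mathcal F)\sim\Gamma(h_n)\,n^{-2s/(2s+1)}.
$$

*(b) If $s\le1/p-1/2$, then*
$$
\mathcal R(\hat f_n,\mathcal F)\asymp R_n(\mathcal F)\asymp\Big(\frac{\log n}{n}\Big)^{sp}(\log n)^{\omega},
$$
*where $\omega=(1-p/q)_+$ if $s=1/p-1/2$, and $\omega=0$ otherwise.*

Let $\Gamma_v$ be defined like $\Gamma$, with $V(g(X))$ replaced by a constant $v$ and $\|g\|_*$ by $0$. This is the minimax Bayes constant for white noise of variance $v/n$; compare [5].

**Corollary 3.** *Use the seminorm and let $s>1/p-1/2$. In regression, $\Gamma=\Gamma_{1/4}$. For densities with $p<2$ and $q=\infty$, $\Gamma(h)>\Gamma_1(h)$ for every $h$.*

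The main new statements are Theorem 1, Theorem 2(a) and Corollary 3. In the range of Theorem 2(b), the exponent $sp$ was already known for densities [7]. There Theorem 1 gives exact adaptation, but we do not evaluate the constant.

## 3. Aggregation

Let $g_1,\dots,g_M$ be estimators with values in $[0,H]$, where $H=\log n$. Suppose $g_a$ uses only the first $n-l_a$ observations, with $l_1\ge\dots\ge l_M\ge1$. Put $\varepsilon_l=3\log^2n/\sqrt l$.

The *tournament* starts with the incumbent $g_1$. For $a=2,\dots,M$, it replaces the incumbent $g$ by $g_a$ if and only if
$$
A_{l_a}(g)-A_{l_a}(g_a)>\varepsilon_{l_a}\|g-g_a\|_2+\varepsilon_{l_a}^2 .
$$
Selection by pairwise tests goes back to Le Cam and Birgé; see [1]. This version lets each candidate have its own validation size.

**Lemma 4.** *Let $M\le n^{17}$. Let $T$ be the final incumbent or, if all $l_a$ are equal, the aggregate (2). For $n\ge n_0(B)$ and every $f$ bounded by $B$,*
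$$
(\mathbb E\|T-f\|_2^2)^{1/2}\le\min_a\Big\{(\mathbb E\|g_a-f\|_2^2)^{1/2}+4\varepsilon_{l_a}\Big\}.
$$

*Proof.* Write $e_a=\|g_a-f\|_2$ and assume $H\ge B$. For $a'<a$, condition on the first $n-l_a$ observations. The variable $Q(g_{a'})-Q(g_a)$ has mean $e_{a'}^2-e_a^2$ and variance at most $4H^2\|g_{a'}-g_a\|_2^2$. It differs from its mean by at most $4H^2$. By Bernstein's inequality, outside an event of probability at most $M^2e^{-\log^2n}$, all pairs $a'<a$ satisfy
$$
\big|A_{l_a}(g_{a'})-A_{l_a}(g_a)-(e_{a'}^2-e_a^2)\big|\le\varepsilon_{l_a}\|g_{a'}-g_a\|_2+\varepsilon_{l_a}^2. \tag{3}
$$
Assume (3), and write $\varepsilon=\varepsilon_{l_a}$.

In the tournament, every replacement decreases the error. If $g_a$ does not replace the incumbent $g_{a'}$, then $e_{a'}^2-e_a^2\le2\varepsilon(e_{a'}+e_a)+2\varepsilon^2$. This forces $e_{a'}\le e_a+3\varepsilon$. Thus $\|T-f\|_2\le e_a+3\varepsilon_{l_a}$ for all $a$.

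For (2), let $a$ minimize $e_a$. If $e_{a'}>e_a+2\varepsilon$, then
$$
A_l(g_{a'})-A_l(g_a)\ge(e_{a'}+e_a)(e_{a'}-e_a-\varepsilon)-\varepsilon^2\ge\varepsilon^2 .
$$
Such indices have total weight at most $Me^{-9\log^4n}$. By convexity, again $\|T-f\|_2\le e_a+3\varepsilon$.

The exceptional event adds at most $HMe^{-(\log^2n)/2}\le\varepsilon_n$ to the root mean square error. ∎

## 4. A smoothing lemma

We need to remove high frequencies while nearly preserving both the Besov norm and the range of a function. For $s\le1/p$, wavelet truncation can violate the range, and a single convolution can increase the norm. Averaging convolutions over many scales avoids both problems.

**Lemma 5.** *Fix $s,p,q$ and $D>0$, and let $N$ be large. Let $\|\cdot\|_*'$ have parameters $s',p',q'$, where $p',q'\ge1$ and*
$$
|s-s'|,\quad |1/p-1/p'|,\quad |1/q-1/q'|\ \le N^{-2}.
$$
*If $\|f\|_*'\le D$ and $\|f\|_\infty\le D$, there is a continuous periodic $\tilde f$ such that $\int\tilde f=\int f$, $w_j(\tilde f)\to0$ as $j\to\infty$, and*
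$$
\|\tilde f\|_*\le\|f\|_*'+\frac CN,\qquad \inf f-\frac CN\le\tilde f\le\sup f+\frac CN,\qquad\|\tilde f-f\|_2\le C2^{-cN}.
$$
*The constants depend only on $s,p,q,D$ and the basis.*

*Proof.* Let $\Pi_\ell$ be the projection on the levels $j<\ell$. Comparing finite-dimensional $\ell_p$ and $\ell_q$ norms gives, for every $F$,
$$
w_j(F)\le2^{3(j+2)/N^2}w_j'(F),\qquad\|\Pi_{3N}F\|_*\le(1+C/N)\|F\|_*'. \tag{4}
$$
If $s>1/p$, take $\tilde f=\Pi_Nf$. All claims follow from (4) and
$$
\|f-\Pi_Nf\|_\infty\le C\sum_{j\ge N}2^{-j(s'-1/p')}\le C2^{-cN}.
$$

Now let $s\le1/p$, and put $\alpha=s/2$. For large $N$, $\alpha\le\min(s',2-s')$. Let $\mathcal S_\ell$ be periodic convolution with a fixed smooth, even, compactly supported probability density, rescaled to width $2^{-\ell}$. Let $f_i$ be the level-$i$ component of $f$. The following standard inequalities hold uniformly in $p'$:
$$
\begin{aligned}
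&\|f_i\|_{p'}+4^{-i}\|f_i''\|_{p'}\le C2^{-is'}w_i'(f),\\
&\|F-\mathcal S_\ell F\|_{p'}+4^{-\ell}\|(\mathcal S_\ell F)''\|_{p'}\le C\min\big(\|F\|_{p'},\,4^{-\ell}\|F''\|_{p'}\big),\\
&w_j'(F)\le C2^{js'}\|F\|_{p'},\qquad\text{and, for }j\ge\tau,\quad w_j'(F)\le C2^{j(s'-2)}\|F''\|_{p'}.
\end{aligned}
$$
The first line uses bounded overlap of supports, and the second uses Taylor's formula and Young's inequality. The third uses Hölder's inequality and the two vanishing moments of a $C^2$ wavelet.

Summing the first two lines over the $f_i$ gives
$$
a_\ell:=2^{\ell s'}\big(\|f-\mathcal S_\ell f\|_{p'}+4^{-\ell}\|(\mathcal S_\ell f)''\|_{p'}\big)\le C\sum_i2^{-\alpha|i-\ell|}w_i'(f).
$$
Hence $\|(a_\ell)\|_{\ell_{q'}}\le C$. (For the seminorm, use $w'_{\tau-1}(f)\le C\|f\|_\infty$.)

At levels $j<\ell$, the coefficients of $\mathcal S_\ell f-\Pi_\ell f$ are those of $\mathcal S_\ell f-f$. At levels $j\ge\ell$ they are those of $\mathcal S_\ell f$. The third line therefore gives
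$$
w_j'(\mathcal S_\ell f-\Pi_\ell f)\le C2^{-\alpha|j-\ell|}a_\ell. \tag{5}
$$

Set $\tilde f=N^{-1}\sum_{\ell=N+1}^{2N}\mathcal S_\ell f$. This preserves the integral and the bounds of $f$, and $\|\tilde f-f\|_2^2\le2D\|\tilde f-f\|_1\le C2^{-Ns'}$. Since $\|\Pi_\ell f\|_*'\le\|f\|_*'$, (5) and Young's inequality give
$$
\|\tilde f\|_*'\le\|f\|_*'+\frac CN\Big\|\Big(\sum_\ell2^{-\alpha|j-\ell|}a_\ell\Big)_j\Big\|_{\ell_{q'}}\le\|f\|_*'+\frac CN .
$$
For $j\ge3N$, (5) also gives $w_j'(\tilde f)\le C2^{-\alpha j/3}$. By the first part of (4), $\sum_{j\ge3N}w_j(\tilde f)\le C2^{-cN}$. The second part of (4) handles the levels below $3N$. ∎

## 5. Upper bounds for Theorem 2

Let $u=u_n$ satisfy $1\le h_n2^u<2$. Then $2^u/n\asymp n^{-2s/(2s+1)}=1/(nh_n)$ and $J-u\to\infty$.

Every fixed shape is eventually used in (2), and $\varepsilon_l^2=O(\log^5n/n)$ is negligible compared with the rates in Theorem 2. For large $n$, clipping cannot increase the error. By Lemma 4, it therefore suffices to bound the risk of $\hat f_{u,S}$ for suitable fixed shapes.

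### 5.1 Levels away from $u$

Put $r=\min(p,2)$ and $\Delta=r(s+1/2)-1$. Thus $\Delta>0$ exactly when $s>1/p-1/2$. For $f\in\mathcal F$ and $j\ge\tau$, Hölder's inequality and the bound $|\theta_{jk}|\le C2^{-j/2}$ give
$$
\sum_k|\theta_{jk}|^r\le w_j(f)^r2^{-j\Delta},\qquad\sum_k\theta_{jk}^2\le C2^{-jsr}. \tag{6}
$$
In particular, the closed set $\mathcal F$ is compact in $L^2$.

The noise $\zeta_{jk}=y_{jk}-\sqrt m\,\theta_{jk}$ is a normalized sum of centered i.i.d. variables with variance at most $B$ and absolute value at most $C2^{j/2}$. Since $J2^J\le m$,
$$
\mathbb Ee^{\lambda\zeta_{jk}}\le e^{C_0\lambda^2}\qquad(|\lambda|\le\sqrt J,\ j\le J),
$$
with $C_0$ independent of $\mu$. Fix $\kappa\ge C_0+2$. For $1\le a\le J$, the inequality $z_+^2\le2e^{\sqrt a\,z}$ yields
$$
\mathbb E\big(|\zeta_{jk}|-\kappa\sqrt a\big)_+^2\le4e^{-2a}.
$$

Soft thresholding of $z+\zeta$ at $t$ estimates $z$ with error at most $\min(|z|,2t)+(|\zeta|-t)_+$. Use $\min(|z|,2t)^2\le|z|^r(2t)^{2-r}$ and (6). The total risk of the levels with $|j-u|>K$ is then at most
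$$
C\Big\{\frac{2^{u-K}}n+\sum_{j=u+K+1}^J\Big(\frac{j-u}n\Big)^{1-r/2}w_j(f)^r2^{-j\Delta}+\Big(\frac{\log n}n\Big)^{sr}\Big\}. \tag{7}
$$
The first term covers the low levels and the noise exceeding the thresholds. The last covers $j>J$. The constant does not depend on $K$, $\mu$ or the $\gamma_i$.

Suppose $\Delta\le0$. Then $r=p$ and $sp=\Delta+1-p/2\le2s/(2s+1)$. Take $K=0$ and $\gamma_0=0$, so that level $u$ costs at most $C2^u/n$. If $\Delta<0$, the sum in (7) is at most $C(J/n)^{1-p/2}2^{-J\Delta}\le C(J/n)^{sp}$. If $\Delta=0$, it is at most $C(J/n)^{sp}J^{(1-p/q)_+}$ by Hölder's inequality. This proves the upper bound in (b).

Suppose $\Delta>0$. Then $sr>2s/(2s+1)$ and $2^{u(1+\Delta)}\asymp n^{r/2}$. Hence (7) is at most
$$
\frac{\eta_K+o(1)}{nh_n},\qquad\text{where }\ \eta_K=C2^{-K}+C\sum_{a>K}a2^{-a\Delta}\to0\ \text{ as }K\to\infty. \tag{8}
$$
Taking $K=0$ and $\gamma_0=0$ shows that $nh_n\mathcal R(\hat f_n,\mathcal F)$ is bounded.

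### 5.2 The constant

Assume $\Delta>0$. We prove that, along any sequence of $n$ for which $h_n2^u\to h$,
$$
\limsup nh_n\,\mathcal R(\hat f_n,\mathcal F)\le\Gamma(h). \tag{9}
$$
As in compound decision theory [13, 15], we treat the empirical law of the coefficients as a prior. We also record their locations.

Pass to a subsequence and choose $f_n\in\mathcal F$ whose normalized risks converge to the left side of (9). By compactness, assume $f_n\to g\in\mathcal F$ in $L^2$. Fix $K$. For $|i|\le K$ and $j=u+i$, put
$$
U_{n,i}=\sqrt m\,\theta_{j,\lfloor2^jX\rfloor}(f_n),\qquad X\text{ uniform on }[0,1).
$$
Then
$$
w_{u+i}(f_n)=\big((h2^i)^{s+1/2}+o(1)\big)\|U_{n,i}\|_p .
$$
These variables are therefore tight, and we may assume that $(X,U_{n,i})$ converges in law to some $(X,U_i)$.

The profile $(g,(U_i)_{|i|\le K})$ is $h$-feasible. Indeed, $w_j(f_n)\to w_j(g)$ for each fixed $j$, any fixed finite set of levels is eventually disjoint from $[u-K,u+K]$, and $\|U_i\|_p\le\liminf\|U_{n,i}\|_p$.

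*Variances.* Fix a shape with this $K$ and the $\kappa$ above. Let $\chi=1$ in regression and $\chi=0$ for densities. Then
$$
\operatorname{Var}\zeta_{jk}=\int\psi_{jk}^2\big[V(f_n)+\chi(f_n-\mu(x_{jk}))^2\big]-\theta_{jk}^2 .
$$
Consider the operators $M_jF(x)=\int\psi_{j,\lfloor2^jx\rfloor}^2F$. They are uniformly bounded on $L^1$, because $2^{-j}\sum_k\psi_{jk}^2\le C$. They converge to the identity on continuous periodic functions, and hence strongly on $L^1$. It follows that, for $j=u+i$,
$$
\operatorname{Var}\zeta_{j,\lfloor2^jx\rfloor}\to\sigma_\mu^2(x):=V(g(x))+\chi(g(x)-\mu(x))^2\quad\text{in }L^1(dx). \tag{10}
$$

*Normal approximation.* For $|j-u|\le K$, the summands of $\zeta_{jk}$ are bounded by $C2^{j/2}/\sqrt m\to0$. So the quadratic Wasserstein distance from $\zeta_{jk}$ to $N(0,\operatorname{Var}\zeta_{jk})$ tends to zero uniformly in $k$. To see this, take any sequence of indices along which the variances converge, and use Lindeberg's theorem together with convergence of second moments.

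Each $\gamma\in\mathcal G$ is bounded and Lipschitz. So is
$$
\rho_\gamma(x,t,\sigma)=\mathbb E\big[\sigma\xi+\gamma(x,t+\sigma\xi)\big]^2,\qquad0\le\sigma\le\sqrt B .
$$
The normal approximation and (10) now give, for $j=u+i$,
$$
m2^{-j}\sum_k\mathbb E(\hat\theta_{jk}-\theta_{jk})^2=\mathbb E\rho_{\gamma_i}(X,U_{n,i},\sigma_\mu(X))+o(1)\to\mathbb E\rho_{\gamma_i}(X,U_i,\sigma_\mu(X)). \tag{11}
$$
For the last step, approximate $\sigma_\mu$ in $L^1$ by continuous functions. The error is uniform in $n$ because $X$ is always uniform.

*Choice of the shape.* The set $\mathcal G$ is dense in $L^2$ of any Borel probability measure on $[0,1]\times\mathbb R$. Writing $d(x,y)=y+\gamma(x,y)$, we get
$$
b(U_i,g)=\inf_{\gamma\in\mathcal G}\mathbb E\rho_\gamma\big(X,U_i,\sqrt{V(g(X))}\big).
$$
First choose nearly minimizing $\gamma_i$. Then, in regression, choose $\mu$ close to $g$ in $L^2$. This makes the limits in (11) arbitrarily close to $b(U_i,g)$.

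Finally, $nh_n2^{u+i}/m\to h2^i$. By (8) and (11), the left side of (9) is at most $\Gamma(h)+\eta_K$. Letting $K\to\infty$ proves (9).

## 6. Lower bounds for Theorem 2

Rescaling an observation and adding independent noise cannot help in estimating its mean. Hence, for $a>0$,
$$
V(g')\ge a^2V(g)\quad\Longrightarrow\quad b(aU,g')\ge a^2b(U,g). \tag{12}
$$

Let $\beta(\pi,v)$ be the Bayes risk for estimating $t\sim\pi$ from $t+\sqrt v\,\xi$. If $\pi_x$ is the law of $U$ given $X=x$, then $b(U,g)=\int\beta(\pi_x,V(g(x)))\,dx$. We use three properties of $\beta$.

* It is concave in $\pi$, as an infimum of linear functions.
* For $\pi$ supported on $[-D,D]$ and $v>0$, it is jointly upper semicontinuous in $(\pi,v)$. Indeed, it is the infimum of the continuous risks of rules with values in $[-D,D]$.
* For such $\pi$, $|\beta(\pi,v)-\beta(\pi,v')|\le4D^2\,\mathrm{TV}(N(0,v),N(0,v'))$.

### 6.1 The constant

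We prove that, along any sequence for which $h_n2^u\to h$,
$$
\liminf nh_nR_n(\mathcal F)\ge\Gamma(h). \tag{13}
$$

**Step 1: regularizing a profile.** Fix an $h$-feasible profile. We make three changes, each with arbitrarily small loss of value.

First, replace each $U=U_i$ by $U^D=U\mathbf 1_{|U|\le D}$. With $Z=\sqrt{V(g(X))}\,\xi$, we have $b(U,g)^{1/2}=\inf_\gamma\|Z-\gamma(X,U+Z)\|_2$. Take a rule $\gamma$ for $U^D$, clip it to $[-t,t]$, and use it for $U$. This gives
$$
b(U,g)^{1/2}\le b(U^D,g)^{1/2}+\|(|Z|-t)_+\|_2+2t\,\mathbb P(|U|>D)^{1/2}.
$$
Choose $t$ large and then $D$ large.

Second, replace $g$ by $(1-\delta)g+\delta f_\circ$ and $U_i$ by $(1-\delta)U_i$. Then (1) becomes strict, and $g$ is bounded away from $0$ and $B$. Since $V$ is concave and nonnegative, (12) shows that the value is multiplied by at least $(1-\delta)^2$.

Third, apply Lemma 5 to $g$, with unchanged parameters and a large fixed $N$. The third property of $\beta$ shows that the value changes arbitrarily little.

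We may thus assume that $|U_i|\le D$, that (1) is strict, that $w_j(g)\to0$, and that $g$ is continuous and periodic with values in $(0,B)$.

**Step 2: a prior.** For each $i$ with $U_i\ne0$, let $j=u+i$. Let $\pi_{jk}$ be the law of $U_i$ given $X\in[x_{jk},x_{j,k+1})$. Draw independent $U_{jk}\sim\pi_{jk}$ and set
$$
F=g+n^{-1/2}\sum_{j,k}U_{jk}\psi_{jk}.
$$
We have $\int F=\int g$ and $\|F-g\|_\infty\le C2^{u/2}/\sqrt n\to0$. So, for large $n$, $0<F<B$ and $P_F$ is well defined.

If $p<\infty$, the average $2^{-j}\sum_k|U_{jk}|^p$ has mean $\mathbb E|U_i|^p$ and concentrates by Hoeffding's inequality. If $p=\infty$, then $|U_{jk}|\le\|U_i\|_\infty$. Since (1) is strict and $w_j(g)\to0$, we obtain $\mathbb P(F\notin\mathcal F)\le Ce^{-c2^u}=o(1/n)$.

Estimators may be assumed to take values in $[0,B]$. So $R_n(\mathcal F)$ is at least the Bayes risk of this prior minus $o(1/n)$.

**Step 3: one coefficient at a time.** When estimating $U_{jk}$, reveal all the other variables $U_{j'k'}$. This can only decrease the Bayes risk. What remains is the one-parameter model
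$$
F_t=F_0+tn^{-1/2}\psi_{jk},\qquad t\sim\pi_{jk}.
$$
We claim that its Bayes risk for $t$ is at least
$$
\beta\big(\pi_{jk},V(g(x_{jk}))\big)-o(1), \tag{14}
$$
uniformly in $j$, $k$ and the revealed values. By compactness, it suffices to check this along sequences for which $\pi_{jk}\to\pi$ weakly and $V(g(x_{jk}))\to v>0$.

The likelihood ratio of $F_t$ to $F_0$ is $\Lambda_t=\prod_{\nu\le n}(1+tn^{-1/2}\Psi_\nu)$, where
$$
\Psi=\frac{\psi_{jk}(X)}{F_0(X)}\ \text{ for densities},\qquad\Psi=\frac{\psi_{jk}(X)(Y-F_0(X))}{V(F_0(X))}\ \text{ in regression}.
$$
Under $F_0$ we have $\mathbb E\Psi=0$, $\|\Psi\|_\infty=o(\sqrt n)$ and $\mathbb E\Psi^2=\int\psi_{jk}^2/V(F_0)\to1/v$. Therefore $W_n=n^{-1/2}\sum\Psi_\nu$ converges in law to $W\sim N(0,1/v)$, and $n^{-1}\sum\Psi_\nu^2\to1/v$ in probability. By Taylor's formula,
$$
\log\Lambda_t=tW_n-t^2/(2v)+o_P(1)\qquad\text{uniformly in }|t|\le D .
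$$

The Bayes risk is the expectation under $F_0$ of
$$
\min_{|a|\le D}\int(t-a)^2\Lambda_t\,\pi_{jk}(dt).
$$
This nonnegative variable converges in law to $\min_{|a|\le D}\int(t-a)^2e^{tW-t^2/(2v)}\pi(dt)$, whose expectation is $\beta(\pi,v)$. Fatou's lemma and upper semicontinuity of $\beta$ give (14).

**Step 4: summation.** By concavity in $\pi$ and uniform continuity in $v$,
$$
2^{-j}\sum_k\beta\big(\pi_{jk},V(g(x_{jk}))\big)\ge b(U_i,g)-o(1).
$$
Bessel's inequality and (14) then give $nh_nR_n(\mathcal F)\ge\sum_ih2^ib(U_i,g)-o(1)$. This proves (13).

**Conclusion of Theorem 2(a).** The profile with $g=f_\circ$ and $U_0$ a small multiple of an independent random sign shows that $\Gamma>0$.

Let $h\le h'$. An $h'$-feasible profile is $h$-feasible. An $h$-feasible profile becomes $h'$-feasible when the $U_i$ are multiplied by $(h/h')^{s+1/2}$. By (12),
$$
(h/h')^{2s}\Gamma(h)\le\Gamma(h')\le(h'/h)\Gamma(h).
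$$
By (13) and the boundedness of $nh_n\mathcal R(\hat f_n,\mathcal F)$, $\Gamma$ is finite at some point. It is therefore finite and continuous everywhere.

Every subsequence of $n$ has a further subsequence along which $h_n2^u$ converges, and $\Gamma(h_n)=\Gamma(h_n2^u)$. So (9) and (13) prove (a). ∎

### 6.2 The range $s\le1/p-1/2$

Here $sp\le1/2$. Let $\mathcal J=\{J\}$ if $\omega=0$, and $\mathcal J=\{j:(1-sp/2)J\le j\le J\}$ otherwise. In either case $2^{j\Delta}=2^{J\Delta}$ for $j\in\mathcal J$. Put
$$
G=\big\lfloor2^{J(1-sp)}|\mathcal J|^{-p/q}\big\rfloor\to\infty .
$$

At each level $j\in\mathcal J$, form $G$ disjoint groups of $\lfloor2^{Jsp/2}\rfloor$ indices. Choose one index uniformly from each group, independently, and put
$$
F=f_\circ+\epsilon2^{-J/2}\sum_{\text{chosen }(j,k)}\psi_{jk}.
$$
Then $\|F-f_\circ\|_\infty\le C\epsilon$. For $j\in\mathcal J$,
$$
w_j(F-f_\circ)=\epsilon2^{j\Delta/p-J/2}G^{1/p}\le\epsilon|\mathcal J|^{-1/q}.
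$$
So, for small fixed $\epsilon$, $F\in\mathcal F$ and $V(F)\ge c$.

Reveal the choices in all groups but one. The remaining hypotheses have pairwise Kullback divergences at most
$$
n\int\frac{(F-F')^2}{V(F')}\le Cn\epsilon^22^{-J}\le C\epsilon^2J,
$$
and the logarithm of their number is at least $cJ$. For small $\epsilon$, Fano's inequality shows that the chosen index is misidentified with probability at least $1/2$. The Bayes risk on that group's coordinates is therefore at least $c\epsilon^22^{-J}$. Summing over groups,
$$
R_n(\mathcal F)\ge c\,|\mathcal J|\,G\,2^{-J}\asymp2^{-Jsp}|\mathcal J|^{1-p/q}\asymp(\log n/n)^{sp}(\log n)^\omega .
$$
This completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 1

The key fact is that discarding some observations and slightly enlarging the ball hardly changes the minimax risk. Its proof does not need the value of that risk.

**Lemma 6.** *Fix a ball $\mathcal F$. Let $\mathcal F'$ be a ball with $s',1/p',1/q'$ within $n^{-2}$ of $s,1/p,1/q$, and with $L'\le L+2/n$ and $B'\le B+1/n$. For $n\ge n_0$ and $\log^2n\le l\le n/4$,*
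$$
R_{n-l}(\mathcal F')\le(1-2l/n)^{-2}R_n(\mathcal F)+C/n .
$$

*Proof.* Put $\delta=2l/n$. Let $T$ be a $[0,B]$-valued estimator based on $n$ observations, with $\mathcal R(T,\mathcal F)\le R_n(\mathcal F)+1/n$.

For $f\in\mathcal F'$, take $\tilde f$ from Lemma 5 with $N=n$, and put
$$
f_\delta=(1-\delta)f+\delta f_\circ,\qquad\bar f=(1-\delta)\tilde f+\delta f_\circ .
$$
The function $\tilde f$ violates the inequalities defining $\mathcal F$ by at most $C/n$, whereas $f_\circ$ satisfies them strictly. Since $n\delta\ge2\log^2n$, convexity gives $\bar f\in\mathcal F$ for $n\ge n_0$.

Also $\|\bar f-f_\delta\|_2\le C2^{-cn}$, so the two $n$-sample laws are within $Cn2^{-cn}$ in total variation. Hence
$$
\mathbb E_{f_\delta}\|T-f_\delta\|_2^2\le R_n(\mathcal F)+C/n .
$$

Now suppose we have $n-l$ observations from $P_f$. We simulate $n$ observations from $P_{f_\delta}=(1-\delta)P_f+\delta P_{f_\circ}$. At each step, with probability $\delta$ draw from the known law $P_{f_\circ}$, and otherwise take the next real observation. The real observations run out with probability $\mathbb P(\mathrm{Bin}(n,\delta)<l)\le e^{-l/4}$. In that case output $0$.

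Otherwise apply $T$ to the simulated sample and output $(T-\delta f_\circ)/(1-\delta)$. Its error in estimating $f$ is $(T-f_\delta)/(1-\delta)$. By coupling with an unlimited supply of real observations, the risk is at most
$$
(1-\delta)^{-2}\big(R_n(\mathcal F)+C/n\big)+Ce^{-l/4},
$$
uniformly in $f\in\mathcal F'$. Since $l\ge\log^2n$, the lemma follows. ∎

**The estimator $\check f_n$.** Consider all balls $\mathcal F'$ whose parameters $s',1/p',1/q',L',B'$ lie in $n^{-2}\mathbb Z\cap[0,n]$, and all $1\le l<n$. For each pair $(\mathcal F',l)$, choose an estimator based on the first $n-l$ observations whose maximal risk on $\mathcal F'$ is at most $R_{n-l}(\mathcal F')+1/n$. Clip it to $[0,\log n]$. For large $n$ there are at most $n^{17}$ candidates. Let $\check f_n$ be the winner of their tournament.

**Its risk.** Fix $\mathcal F$. Round $s$ and $1/q$ down to the grid, and round $1/p$, $B$ and $L+1/n$ up. For large $n$, the resulting ball $\mathcal F'$ satisfies the hypotheses of Lemma 6. It also contains $\mathcal F$. Indeed, $q'\ge q$, we have $w_j'\le w_j$ for $j\ge\tau$ by Hölder's inequality, and $w_{\tau-1}'\le(1+Cn^{-2})w_{\tau-1}$.

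Put $\eta=(h_n\log^4n)^{1/3}$ and $l=\lceil n\eta\rceil$. In both ranges, Theorem 2 gives $R_n(\mathcal F)\ge c/(nh_n)$. Therefore
$$
\varepsilon_l^2\le\frac{9\log^4n}{n\eta}=\frac{9\eta^2}{nh_n}\le C\eta^2R_n(\mathcal F),\qquad\frac1n\le C\eta R_n(\mathcal F).
$$
Lemmas 4 and 6 now give
$$
\mathcal R(\check f_n,\mathcal F)^{1/2}\le\big(R_{n-l}(\mathcal F')+1/n\big)^{1/2}+4\varepsilon_l\le(1+C\eta)R_n(\mathcal F)^{1/2}.
$$
Since $\eta=n^{-1/(6s+3)}\log^{4/3}n$, squaring proves Theorem 1. ∎

## 8. Proof of Corollary 3

In regression, $V(g)\le1/4$. Equality holds for $g\equiv1/2$, whose seminorm is zero. So (12) gives $\Gamma=\Gamma_{1/4}$.

For densities with $p<2$ and $q=\infty$, put
$$
\Phi(z)=\sup\Big\{\beta(\pi,1):\int|t|^p\,\pi(dt)\le z\Big\},\qquad z_i=L^p(h2^i)^{-p(s+1/2)}.
$$
The function $\Phi$ is nondecreasing, concave, and positive for $z>0$. By concavity of $\beta$, we have $\Gamma_1(h)=\sum_ih2^i\Phi(z_i)$.

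Take $g=1+\epsilon\psi_{\tau,0}$ with $\epsilon$ small, so that $g$ is positive and belongs to $\mathcal F$. By strict concavity, $a=\int g^{p/2}<1$. If $U'\sim\pi$ is independent of $X$ and $U=\sqrt{g(X)}\,U'$, then
$$
b(U,g)=\beta(\pi,1)\int g=\beta(\pi,1),\qquad\mathbb E|U|^p=a\,\mathbb E|U'|^p .
$$
Hence $\Gamma(h)\ge\sum_ih2^i\Phi(z_i/a)$.

Since $\Gamma(h)$ is finite, $\Phi(z_i)\to0$ as $i\to\infty$. A nondecreasing concave function is strictly increasing wherever it lies below its supremum. Thus $\Phi(z_i/a)>\Phi(z_i)$ for large $i$, and $\Gamma(h)>\Gamma_1(h)$. ∎
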